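\documentclass{lmcs}
\usepackage{stmaryrd}
\usepackage{amssymb}

\newcommand{\infred}{\to^\infty}
\newcommand{\val}[1]{\llbracket#1\rrbracket}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Strm}{\mathrm{Strm}}
\newcommand{\case}{\mathrm{case}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Os}{\mathsf{O}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ov}{\overline}

\title[Definability for coinductive types]{Definability in the operational
  interpretation of coinductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  \noindent We determine which functions can be programmed in Czajka's
  infinitary rewriting semantics of strictly positive nested
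  higher-order (co)inductive types. We prove a definability theorem:
  every map between the productive terms of two such types that is
  continuous and respects extensional equality is computed by a term,
  and by a finite term if the map is computable. The map may read the
  text of its argument, while the term can only run it. This extends
  Normann's theorem on total functionals from the finite types to types
  with arbitrary alternation of least and greatest fixpoints. The proof
  rests on a retraction theorem: every inhabited nested type is a
  computable retract of a finite type, whose level does not depend on
  the alternation.

  We also answer Czajka's question on infinitary strong normalization
  of the terms typable in his system of sized types. It fails in
  general, and it holds for derivations that use neither the size zero
  nor an empty type.
\end{abstract}

\maketitle

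\section{Introduction}

One can explain a lazy program by letting it run forever and looking at
the infinite term it produces. Czajka~\cite{Czajka} developed this idea
into a semantics for function types combined with strictly positive
nested inductive and coinductive types. Each type~$\tau$ is given a
set~$\val{\tau}$ of finite and infinite terms. We call a term
\emph{productive} at~$\tau$ if it reduces, possibly in the limit, to an
element of~$\val{\tau}$. A productive stream unfolds to an infinite list
of numerals. A productive function takes all productive arguments,
computable or not, to productive results.

This semantics says when a given program is correct. The present paper
is about which functions have a correct program. Take for instance the
type
\[
  \nu A.\{\mathtt{node}\,(\mu B.\{\mathtt{next}\,A,\;
  \mathtt{ask}\,((\Strm\to\Nat)\to B)\})\}.
\]
Its elements are infinite trees that branch over functionals on streams,
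and no branch may end in an infinite run of $\mathtt{ask}$ nodes.
Suppose an algorithm is given the \emph{text} of a program for such a
tree. It may evaluate parts of the program side by side, count steps,
and abandon evaluations that take too long. A term can only apply its
argument or match on it, and must then wait for the answer. On partial
data this is a real loss of power, as the parallel disjunction
shows~\cite{Plotkin77}.

We show that on productive data nothing is lost. Write $t\approx t'$ if
two productive terms yield the same constructors whenever they are given
the same productive arguments. Our main result, the definability theorem
(Theorem~\ref{thm_def}), implies the following for all nested
types~$\alpha,\beta$ without size annotations.
\begin{quote}
  Let $F$ map terms productive at~$\alpha$ to terms productive
  at~$\beta$. If $F$ preserves~$\approx$ and is continuous in the usual
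  metric on infinite terms, then there is $f\in\val{\alpha\to\beta}$
  with $f\,t\approx F(t)$ for all productive~$t$. If $F$ is computable
  then $f$ may be chosen finite.
\end{quote}
The converse holds too. In particular, every productive function
preserves~$\approx$, although the definition of~$\val{\tau}$ does not
ask for this. The productive terms modulo~$\approx$ therefore form a
model in which each function type contains all continuous maps. At the
finite types it is the model of Kleene--Kreisel functionals. This
describes the relationship with computability at higher types that was
left unexplored in~\cite[Section~1.1]{Czajka}.

At the finite types, definability is due to Normann~\cite{Normann00}.
His algorithm needs an effective dense supply of total objects on which
to try its argument. For nested types, totality includes a parity
condition on infinite branches, and the branches themselves pass through
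objects of higher types. We deal with this by a retraction theorem
(Theorem~\ref{thm_retract}). A tree satisfying the parity condition has
a continuous certificate of this fact, and an arbitrary tree with an
arbitrary alleged certificate can be repaired continuously. As a result,
an inhabited type in which arrows nest to the left at most~$n$ times is a
retract of the pure finite type of level~$n+2$, however its fixpoints
alternate.

In the last part of the paper we turn to the type
system~$\lambda^\Diamond$ of~\cite{Czajka}. The conclusions of that
paper leave open whether typable terms of function type have infinitary
normal forms, and whether typable terms are infinitarily strongly
normalizing. Both properties fail, already at $\Nat\to\Nat$. We prove
that both hold if the derivation avoids the size~$0$ and empty types, and
that neither restriction can be dropped. All maximal reductions then end
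in one normal form, which lies in the interpretation of the type
(Theorem~\ref{thm_sn}).

\subsection{Related work}

The total continuous functionals and their density theorem are due to
Kleene~\cite{Kleene} and Kreisel~\cite{Kreisel}. Normann~\cite{Normann00}
proved that the computable ones have definitions in~PCF.
Longley~\cite{Longley} used Normann's technique to show that many models
of computation give rise to the same total functionals of finite type;
see also~\cite{LN}. The restriction of our definability theorem to
finite types should thus be regarded as known. The recursion in
Lemma~\ref{lem_seq} is Normann's. We prove the version we need, for
untyped infinite terms and for functionals defined only on a subspace.

Ghani, Hancock and Pattinson represented continuous functions on streams
by programs~\cite{GHP1}, and extended this to final coalgebras of
finitary containers~\cite{GHP2}. Hyvernat~\cite{Hyvernat} treated indexed
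containers. These results do not cover arguments that are functionals of
arbitrary order. Domains with totality for inductive definitions were
studied by Kristiansen and Normann~\cite{KN} and by
K{\o}ber~\cite{Kober}. We know of no earlier definability or retraction
theorem for alternating inductive and coinductive types of higher order.

We borrow three further ideas. The description of nested fixpoints by a
parity condition comes from the $\mu$-calculus; for data types
see~\cite{Santocanale}. Extensionality of total objects is derived from
closure under meets, as in domain theory~\cite{LM,Plotkin99}. The test
that triggers the repair of a tree is modelled on the stopping condition
of Spector's bar recursion~\cite{Spector}.

Severi and de Vries~\cite{SV} proved infinitary weak normalization for
pure type systems with streams. Berardi, de'Liguoro, Kimura and
Osorio-Valencia~\cite{BLKO} recently obtained strong convergence of all
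reductions for an infinitary version of System~T with a trace condition,
whose only data type is that of natural numbers. Our normalization proof
uses a theorem of Ketema~\cite{Ketema}, which extends work of Klop and de
Vrijer~\cite{KV}.

\section{Infinitary rewriting}

In this section we fix the calculus, which is that of~\cite{Czajka}. The
finite and infinite \emph{terms} are given by
\[
  t ::= x \mid c \mid \lambda x.t \mid t\,t \mid
  \case(t;\{c_k\vec{x}_k\To t_k\}),
\]
where $c,c_k$ are constructors and a case has finitely many branches,
with distinct constructors. The rules are
\[
  (\lambda x.t)\,u\to t[u/x], \qquad
  \case(c_k\vec{u};\{c_l\vec{x}_l\To t_l\})\to t_k[\vec{u}/\vec{x}_k],
\]
where $\vec{u}$ and $\vec{x}_k$ have the same length. Two terms that
first differ at depth~$d$ have distance~$2^{-d}$. Listing the labels of
the nodes, with de Bruijn indices for bound variables, identifies the set
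of terms with a subspace of~$\Nbb^\Nbb$. Computability of maps on terms
refers to this coding.

We write $t\infred t'$ if there is a strongly convergent reduction
from~$t$ to~$t'$. By~\cite[Section~2]{Czajka}, this relation is
transitive and compatible with substitution. It is also the largest
relation such that $t\infred t'$ implies that~$t$ reduces in finitely
many steps to a term with the root symbol of~$t'$, whose immediate
subterms are related to those of~$t'$. In particular, if $t\infred t'$
and $t'$ is finite then $t\to^*t'$.

\emph{Evaluation contexts} are given by
$E::=\Box\mid E\,t\mid\case(E;\{\ldots\})$. A \emph{head step} contracts
a redex in the hole of an evaluation context. A term has at most one head
step. We write $t\Downarrow c\vec{u}$ if finitely many head steps lead
from~$t$ to~$c\vec{u}$.

\begin{lem}\label{lem_basic}~
  \begin{enumerate}
  \item If $t\to^*t'$ and $t'$ is finite, then all terms sufficiently
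    close to~$t$ reduce to~$t'$.
  \item If $t\infred c\,u_1'\ldots u_n'$ then
    $t\Downarrow c\,u_1\ldots u_n$ with $u_j\infred u_j'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Consider any finite reduction $t\to^*t'$. Replace each subterm~$s$
  of~$t$ at depth~$d$ by $y_s\vec{x}$, where $y_s$ is a new variable and
  $\vec{x}$ lists the variables bound above~$s$. The result~$t_0$ is
  finite. Each of the given steps inspects a bounded part of the term and
  lowers depths by a bounded amount. So for large~$d$ the same steps give
  $t_0\to^*t_0'$, where $t_0'$ agrees with~$t'$ up to any depth
  prescribed in advance. Replacing each $y_s\vec{a}$ by
  $s[\vec{a}/\vec{x}]$ takes $t_0,t_0'$ back to $t,t'$. It takes head
  steps to head steps, and all steps to infinitary reductions.

  For~(1), choose $d$ so that $t_0'=t'$, and note that all terms close
  to~$t$ have the same truncation~$t_0$. For~(2), we have
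  $t\to^*c\vec{w}$ with $w_j\infred u_j'$. Apply the standardization
  theorem for finite terms~\cite{Klop} to the truncation of this
  reduction, and substitute back.
\end{proof}

The numeral of $m\in\Nbb$ is $\ov{m}=S^m0$. For $p\in\Nbb^\Nbb$ we
write~$\ov{p}$ for the infinite term $\ov{p(0)}::\ov{p(1)}::\ldots$ With
Turing's fixpoint combinator~$\Ys$ one programs with finite terms as in
any functional language. In particular, for each computable partial
map~$F$ from~$\Nbb^\Nbb$ to~$\Nbb$ or to~$\Nbb^\Nbb$ there is a finite
term~$f$ with $f\,\ov{p}\infred\ov{F(p)}$ for all~$p$ in the domain
of~$F$. We describe finite terms by recursive equations.

\section{Types}

In this section we define the types and the walks through them.

\begin{defi}
  \emph{Type expressions} are given by
  \[
    \sigma ::= A \mid \alpha\to\sigma \mid
    \mu A.\{c_1\vec{\sigma}_1,\ldots,c_n\vec{\sigma}_n\} \mid
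    \nu A.\{c_1\vec{\sigma}_1,\ldots,c_n\vec{\sigma}_n\},
  \]
  where $\alpha$ is a closed type expression and the constructors are
  distinct. We call $c_k\vec{\sigma}_k$ a \emph{clause}. A \emph{type} is
  a closed type expression.
\end{defi}

Every type of~\cite{Czajka} that involves no size annotations or size
quantifiers takes this form when its definitions are written out.

\begin{exa}\label{ex_types}
  We have $\Nat=\mu A.\{0,S\,A\}$ and
  $\Strm=\nu A.\{\mathtt{cons}\,\Nat\,A\}$. The \emph{finite types} are
  those built from~$\Nat$ by arrows. The type
  \[
    \mu A.\{\mathtt{go}\,(\nu B.\{\mathtt{a}\,A,\ \mathtt{b}\,B\})\}
  \]
  describes the infinite words over $\mathtt{a},\mathtt{b}$ in which
  $\mathtt{a}$ occurs finitely often.
\end{exa}

\begin{defi}
  A \emph{position} of a type~$\tau$ is an occurrence of a subexpression
  that is not within the left side of an arrow. An occurrence of a bound
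  variable is identified with its binder, so each position is an arrow or
  a binder. The left sides of the arrow positions are the \emph{domain
  types} of~$\tau$. The \emph{order} of~$\tau$ is the least natural
  number greater than the orders of all its domain types.

  A \emph{walk} moves from an arrow to its right side, and from a binder
  to an argument of one of its clauses. Among the positions that an
  infinite walk visits infinitely often there is an outermost one. It is
  a binder, and the walk eventually stays inside it. The walk is
  \emph{good} if this binder is a~$\nu$.
\end{defi}

\section{Rewriting semantics}

In this section we recall the semantics of~\cite{Czajka} and describe it
in terms of head evaluation.

\begin{defi}
  Let $\xi$ assign sets of terms to type variables. Put
  $\val{A}_\xi=\xi(A)$. Let $t\in\val{\alpha\to\sigma}_\xi$ if for each
  $u\in\val{\alpha}$ there is $t'\in\val{\sigma}_\xi$ with
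  $t\,u\infred t'$. A binder $\mu A$ or $\nu A$ is interpreted by the
  least or greatest fixpoint, respectively, of
  \[
    X\mapsto\{c\,u_1\ldots u_n \mid c\,\sigma_1\ldots\sigma_n
    \text{ is a clause and } u_j\in\val{\sigma_j}_{\xi[X/A]}\}.
  \]
  Write $X^\downarrow=\{t\mid t\infred t'\text{ for some }t'\in X\}$. The
  terms in $P_\tau=\val{\tau}^\downarrow$ are \emph{productive}
  at~$\tau$.
\end{defi}

\begin{defi}\label{def_play}
  A \emph{play} of a term~$t$ in a type~$\tau$ is a sequence of moves as
  follows. Each finite play~$\ell$ leads to a position and to a
  term~$t\cdot\ell$. The empty play leads to the root and to~$t$.
  \begin{itemize}
  \item At an arrow $\alpha\to\sigma$, a move is an \emph{argument}
    $u\in P_\alpha$, tagged with~$\alpha$. It leads to~$\sigma$ and
    to~$(t\cdot\ell)\,u$.
  \item At a binder, $\ell$ is \emph{answered by}~$c$ if
    $t\cdot\ell\Downarrow c\,u_1\ldots u_n$ for one of its clauses
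    $c\,\sigma_1\ldots\sigma_n$. The moves are then the \emph{selectors}
    $(c,j)$ with $1\le j\le n$, leading to~$\sigma_j$ and to~$u_j$.
  \end{itemize}
  For $t,t'\in P_\tau$ we write $t\approx t'$ if they have the same plays
  with the same answers.
\end{defi}

\begin{lem}\label{lem_plays}
  A term is productive at~$\tau$ iff each of its finite plays leading to
  a binder is answered, and each of its infinite plays follows a good
  walk.
\end{lem}

\begin{proof}
  Define sets $H_\sigma^\xi$ by $H_A^\xi=\xi(A)$, by
  $H_{\alpha\to\sigma}^\xi=\{t\mid t\,u\in H_\sigma^\xi\text{ for all }
  u\in P_\alpha\}$, and at binders as the least or greatest fixpoint of
  \[
    \Psi(X)=\{t\mid t\Downarrow c\vec{u}\text{ for a clause }
    c\vec{\sigma},\text{ and }u_j\in H_{\sigma_j}^{\xi[X/A]}\}.
  \]
  We first show $H_\tau=P_\tau$. Define $t^\circ$ corecursively:
  $t^\circ=c\,u_1^\circ\ldots u_n^\circ$ if
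  $t\Downarrow c\,u_1\ldots u_n$, and $t^\circ=t$ if $t$ evaluates to no
  such term. Then $t\infred t^\circ$ and
  $t^\circ u\infred(t\,u)^\circ$. We prove by induction on~$\sigma$:
  \begin{enumerate}
  \item[(i)] if $\zeta(A)^\downarrow\subseteq\xi(A)$ for all~$A$, then
    $\val{\sigma}_\zeta^\downarrow\subseteq H_\sigma^\xi$;
  \item[(ii)] if $\xi(A)^\circ\subseteq\zeta(A)$ for all~$A$, then
    $(H_\sigma^\xi)^\circ\subseteq\val{\sigma}_\zeta$.
  \end{enumerate}
  At an arrow, (i) holds because $t\infred t'$ and $u\infred u'$ give
  $t\,u\infred t'u'$, and (ii) holds because
  $t^\circ u\infred(t\,u)^\circ$. At a binder, prove each inclusion for
  corresponding stages of the two transfinite iterations. The successor
  step uses the inductive hypothesis for the arguments of the clauses,
  together with Lemma~\ref{lem_basic}(2) in the case of~(i). Both kinds
  of inclusion are preserved by unions and intersections. For
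  closed~$\tau$ we obtain $H_\tau=P_\tau$.

  Next we show by induction on~$\sigma$ that $H_\sigma^\xi$ is described
  by the conditions of the lemma, with the addition that a play reaching
  a free variable~$A$ stops there with a term in~$\xi(A)$. Variables and
  arrows are immediate. For a binder, cut the plays at their returns to
  the root. Call a term \emph{safe} if its plays satisfy the conditions
  as long as they have not returned. By the inductive hypothesis,
  $t\in\Psi(X)$ iff $t$ is safe and every term reached at a first return
  is in~$X$. So $t$ is in the greatest fixpoint iff $t$ and all terms
  reached at returns are safe. It is in the least fixpoint iff moreover
  no play returns infinitely often. Finally, a walk that returns
  infinitely often is good iff the root is a~$\nu$.
\end{proof}

The remainder of this section prepares the proof that productive
functions preserve~$\approx$. For a position~$\pi$ and terms $a,b$ define
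the \emph{meet} $a\sqcap_\pi b$ corecursively. If $\pi$ is
$\alpha\to\sigma$, it is $\lambda x.(a\,x)\sqcap_\sigma(b\,x)$. If $\pi$
is a binder, it is
\[
  \case\bigl(a;\{c\vec{x}\To\case(b;\{c\vec{y}\To
  c\,(x_1\sqcap_{\sigma_1}y_1)\ldots(x_n\sqcap_{\sigma_n}y_n)\})\}\bigr),
\]
where the outer case has one branch for each clause
$c\,\sigma_1\ldots\sigma_n$.

A \emph{formal term} may also contain binary symbols~$\wedge_\pi$, but no
infinite chain of them directly below one another. Its
expansion~$\ex(w)$ replaces each~$\wedge_\pi$ by~$\sqcap_\pi$. Its
projections $\pr_1(w)$ and $\pr_2(w)$ replace each $a\wedge_\pi b$ by~$a$
and by~$b$, respectively. All three maps commute with substitution.

\begin{lem}\label{lem_meet}
  If $\ex(w)\Downarrow c\,v_1\ldots v_n$, then there are formal terms
  $w_j$ with $\ex(w_j)=v_j$ and
  $\pr_i(w)\Downarrow c\,\pr_i(w_1)\ldots\pr_i(w_n)$ for $i=1,2$.
\end{lem}

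\begin{proof}
  Induction on the number of head steps. Write $w=E[h]$ where $h$ is
  neither an application nor a case. This is possible, since otherwise
  $\ex(w)$ would have neither a head step nor a constructor at its head.
  If $h$ is not of the form $a\wedge_\pi b$, then either $w=c\vec{w}$, or
  $w$ has a head step which all three maps preserve.

  Let $h=a\wedge_\pi b$. If $\pi$ is $\alpha\to\sigma$ then $\ex(h)$ is
  an abstraction, so $E=E'[\Box\,v]$. The first step leads to the
  expansion of $E'[(a\,v)\wedge_\sigma(b\,v)]$, and this formal term has
  the same projections as~$w$.

  If $\pi$ is a binder, the evaluation first takes $\ex(a)$ and $\ex(b)$
  to applications of the constructor of one clause~$c'\vec{\sigma}$. The
  inductive hypothesis provides formal terms $a_j,b_j$ for their
  arguments. The evaluation continues from the expansion of
  $w'=E[c'(a_1\wedge_{\sigma_1}b_1)\ldots(a_m\wedge_{\sigma_m}b_m)]$, and
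  $\pr_i(w)$ reduces to $\pr_i(w')$ by head steps. Apply the inductive
  hypothesis to~$w'$.
\end{proof}

\section{Retraction theorem}

In this section we assign to each type a space of continuous trees, and
we show that this space is a retract of a finite type. Terms play no role
here.

We use standard notions of computable analysis~\cite{Weihrauch,Bauer}. A
\emph{space} is a set~$X$ with a partial surjection~$\delta$
from~$\Nbb^\Nbb$ onto~$X$. If $\delta(p)=x$ then $p$ is a \emph{name}
of~$x$. A map between spaces is \emph{continuous} or \emph{computable} if
it is induced by such a map on names. A point is computable if it has a
computable name. Subspaces, finite products and sums, and the space~$X^*$
of finite sequences have the obvious names. The space~$Y^X$ consists of
the continuous maps. A name of such a map is a program with an oracle
that computes it on names. Evaluation and currying are computable, and
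points of~$X^\Nbb$ may equivalently be named by sequences of names.

We write $X\lhd Y$ if there are computable maps $X\to Y\to X$ whose
composite is the identity. The Kleene--Kreisel functionals of pure type
are $K_0=\Nbb$ and $K_{k+1}=\Nbb^{K_k}$. For $k\ge1$, the usual codings
show that the class of spaces $X\lhd K_k$ contains~$K_{k-1}$ and the
nonempty finite sets, and is closed under binary products and sums,
$X^\Nbb$ and~$X^*$. If $X\lhd K_k$ then $\Nbb^X\lhd K_{k+1}$. Kleene's
associates are a system of names for~$K_k$ that is computably equivalent
to the one above, and we use them from now on. We need one classical
result.

\begin{thm}[Density theorem~\cite{Kleene,Kreisel}; see
  also~\cite{Normann80}]\label{thm_density}
  For each~$k$ there is a computable sequence of names of points of~$K_k$
  that is dense in the set of all such names.
\end{thm}

\begin{defi}
  We define spaces $\Qc_\tau$ and $\Cc_\tau$ by induction on the order
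  of~$\tau$. The space~$M$ of \emph{moves} is the sum of the finite set
  of selectors of~$\tau$ and the spaces~$\Cc_\alpha$, for the domain
  types~$\alpha$ of~$\tau$. The \emph{kind} of a selector is the selector
  itself, and the kind of a move in~$\Cc_\alpha$ is~$\alpha$. The space
  of \emph{queries} is $\Qc_\tau=M^*$. The empty query
  is~$\varepsilon$.

  Code constructors and an extra symbol~$*$ by numbers. A \emph{tree} at
  a position~$\pi$ is a map $T\in\Nbb^{\Qc_\tau}$ satisfying the
  following conditions, which also define the \emph{reached} queries.
  \begin{itemize}
  \item The query~$\varepsilon$ is reached, at~$\pi$.
  \item If $q$ is reached at $\alpha\to\sigma$, then $qa$ is reached
    at~$\sigma$ for all $a\in\Cc_\alpha$.
  \item If $q$ is reached at a binder, then $T(q)=c$ for one of its
    clauses $c\,\sigma_1\ldots\sigma_n$, and $q(c,j)$ is reached
    at~$\sigma_j$ for $1\le j\le n$.
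  \item $T(q)=*$ unless $q$ is reached at a binder.
  \end{itemize}
  A \emph{branch} is an infinite sequence of moves whose finite prefixes
  are all reached. The tree is \emph{good} if every branch follows a good
  walk. The space $\Cc_\tau\subseteq\Nbb^{\Qc_\tau}$ consists of the good
  trees at the root.
\end{defi}

\begin{lem}\label{lem_exp}
  There are computable isomorphisms $\Cc_\Nat\cong\Nbb$ and
  $\Cc_{\alpha\to\beta}\cong\Cc_\beta^{\Cc_\alpha}$.
\end{lem}

\begin{proof}
  A good tree for~$\Nat$ is a finite chain, and its length can be
  computed. A tree~$T$ for $\alpha\to\beta$ corresponds by currying to
  the map taking~$a$ to the tree $q\mapsto T(aq)$. It is good iff all
  these trees are good.
\end{proof}

Call a position \emph{inhabited} if there is a good tree at it.

\begin{lem}\label{lem_default}
  At each inhabited position~$\pi$ there is a computable good
  tree~$T_\pi$.
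\end{lem}

\begin{proof}
  Consider the following game on positions. At a binder, the first player
  chooses a clause and the second chooses one of its arguments. At
  $\alpha\to\sigma$, the second player moves to~$\sigma$, provided that
  $\Cc_\alpha\ne\emptyset$. A player who cannot move loses, and the first
  player wins the good infinite walks. This is a finite parity game.
  After fixing a point in each nonempty~$\Cc_\alpha$, a good tree
  at~$\pi$ gives the first player a winning strategy from~$\pi$. Hence
  there is a positional winning strategy~\cite{EJ}. Let $T_\pi$ answer as
  this strategy does. Then $T_\pi$ is good, and $T_\pi(q)$ is computable
  from the kinds of the moves in~$q$.
\end{proof}

\begin{thm}[Retraction Theorem]\label{thm_retract}
  Let $\tau$ have order~$n$. Then $\Qc_\tau\lhd K_{n+1}$. If
  $\Cc_\tau\ne\emptyset$ then $\Cc_\tau\lhd K_{n+2}$.
\end{thm}

\begin{proof}
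  Induction on~$n$. Write $\Qc$ for~$\Qc_\tau$. The first claim follows
  from the inductive hypothesis and the closure properties above, after
  omitting empty summands of~$M$. For the second it then suffices to show
  \[
    \Cc_\tau\lhd\Nbb^{\Qc}\times\Nbb^{(\Qc^\Nbb)}.
  \]

  Call a sequence of queries $(q_0,\ldots,q_m)$ a \emph{descent} if $q_0$
  describes a walk from the root to some $\mu$-binder~$\pi$, and each of
  $q_1,\ldots,q_m$ describes a nonempty walk from~$\pi$ to~$\pi$ that
  stays inside~$\pi$. This is decidable from the kinds of the moves. A
  branch follows a walk that is not good iff it can be cut into pieces
  $q_0,q_1,\ldots$ such that every $(q_0,\ldots,q_m)$ is a descent.

  \emph{The certificate.} Let $T\in\Cc_\tau$. For $(q_i)_i\in\Qc^\Nbb$
  let $F_T((q_i)_i)$ be the least~$m$ such that $(q_0,\ldots,q_m)$ is not
  a descent, or the concatenation $q_0\ldots q_m$ is not reached in~$T$.
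  Such an~$m$ exists because $T$ is good, and it is found by search. So
  $T\mapsto(T,F_T)$ is computable.

  \emph{The repair.} Let $U\in\Nbb^\Qc$ and $F\in\Nbb^{(\Qc^\Nbb)}$ be
  arbitrary. We define a tree~$T'$ from the root downwards. Suppose that
  $q$ is reached at a binder~$\pi$, and that no proper prefix of~$q$ has
  raised an alarm. Then $q$ \emph{raises an alarm} if one of the
  following holds:
  \begin{enumerate}
  \item $U(q)$ is not the constructor of a clause of~$\pi$ all of whose
    argument positions are inhabited;
  \item $q=q_0\ldots q_m$ for a descent $(q_0,\ldots,q_m)$ with
    $F(q_0,\ldots,q_m,\varepsilon,\varepsilon,\ldots)\le m$.
  \end{enumerate}
  Without an alarm we put $T'(q)=U(q)$. With an alarm we put
  $T'(qq')=T_\pi(q')$ for all~$q'$.

  The tree~$T_\pi$ exists, because all positions reached up to the first
  alarm are inhabited. Indeed, the root is inhabited. If an arrow is
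  inhabited and admits a move, then its right side is inhabited. At
  binders, this is ensured by~(1). A query can be cut into a descent in
  only finitely many ways, so $T'(q)$ is computed by finitely many
  evaluations of~$U$ and~$F$. Thus $(U,F)\mapsto T'$ is computable.

  We show that $T'$ is good. A branch with an alarm ends in a branch of
  some~$T_\pi$, so its walk is good. Suppose that a branch without an
  alarm follows a walk that is not good, and cut it into pieces
  $q_0,q_1,\ldots$ as above. The sequences
  $(q_0,\ldots,q_m,\varepsilon,\varepsilon,\ldots)$ have names converging
  to a name of~$(q_i)_i$. Since $F$ is continuous, for all large~$m$ we
  have
  \[
    F(q_0,\ldots,q_m,\varepsilon,\varepsilon,\ldots)=F((q_i)_i)\le m.
  \]
  So $q_0\ldots q_m$ raises an alarm, which is a contradiction.

  Finally, let $(U,F)=(T,F_T)$ with $T\in\Cc_\tau$, and let $q$ be
  reached in~$T$ at a binder. Condition~(1) fails, because the subtrees
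  of~$T$ are good. Condition~(2) fails, because for each descent with
  concatenation~$q$ the value of~$F_T$ in question is at least $m+1$. So
  there is no alarm, and $T'=T$.
\end{proof}

For order~$0$ the level~$2$ is necessary. The space of the last type in
Example~\ref{ex_types} is countable and has no isolated points, so it is
not homeomorphic to a closed subset of~$K_1$.

\section{Definability theorem}

In this section we show that the productive terms modulo~$\approx$ are
exactly the good trees, and we deduce the definability theorem. The main
step is to evaluate a continuous functional at an argument that can only
be called.

\begin{lem}\label{lem_seq}
  Let $Z$ be a space with a computable sequence of names
  $d_0,d_1,\ldots$ that is dense in the set of its names. Let $X$ be any
  subspace of~$\Nbb^Z$. There is a finite term~$\Ev$ with the following
  property. Let $p$ name $f\in\Nbb^X$, let $x\in X$, and let $g$ be a
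  term such that $g\,\ov{r}\to^*\ov{x(\delta(r))}$ for every name~$r$ of
  a point of~$Z$. Then $\Ev\,\ov{p}\,g\to^*\ov{f(x)}$.
\end{lem}

\begin{proof}
  A \emph{promise} is a triple of numbers $\varphi=(i,k,m)$. It
  \emph{covers} the names that agree with~$d_i$ below~$k$. We say that
  $x$ \emph{keeps} it if $x(\delta(r))=m$ for each name~$r$ it covers. A
  \emph{description} of~$x$ is an infinite sequence of promises kept
  by~$x$ which together cover all names.

  Call $(i,k,m)$ \emph{forced} if
  \[
    g\,(\ov{d_i(0)}::\ldots::\ov{d_i(k-1)}::h)\to^*\ov{m}
    \qquad\text{for every term }h.
  \]
  Forced promises are kept by~$x$. By Lemma~\ref{lem_basic}(1) and
  density, they cover all names. So they can be listed to form a
  description of~$x$.

  From any description of a point of~$X$ one computes a name of that
  point: to evaluate it at~$r$, search for a promise covering~$r$. Hence
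  there is a machine which, given~$p$ and a description of a point
  of~$X$, outputs the value of~$f$ there. Computably in~$p$, enumerate
  all pairs $(L_n,a_n)$, with repetitions allowed, such that $L_n$ is a
  finite list of promises on which the machine outputs~$a_n$ without
  reading past the end. We have two facts.
  \begin{enumerate}
  \item[(a)] If $x$ keeps all promises in~$L_n$ then $a_n=f(x)$, since
    $L_n$ followed by a description of~$x$ is again a description of~$x$.
  \item[(b)] There is~$N$ such that all promises in~$L_N$ are forced,
    since the machine halts on a description consisting of forced
    promises.
  \end{enumerate}

  The term $\Ev\,\ov{p}\,g$ computes $R(0)$, where $R$, $H$ and $J$ are
  defined by mutual recursion. Below, $\varphi=(i,k,m)$ ranges
  over~$L_n$.
  \begin{itemize}
  \item $R(n)$ tests whether $g\,H(n,\varphi)$ equals~$m$ for every
    $\varphi$ in~$L_n$. If so, it returns~$a_n$. Otherwise it returns
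    $R(n+1)$.
  \item $H(n,\varphi)$ is a stream. It produces
    $d_i(0),\ldots,d_i(k-1)$ without evaluating~$J$, and continues with
    $d_l(k),d_l(k+1),\ldots$ where $l=J(n,\varphi)$.
  \item $J(n,\varphi)$ evaluates $R(n+1)$. If the result is~$a_n$, it
    returns~$i$. Otherwise it searches, in a fixed order, for the first
    pair of a promise $\varphi'=(i',k',m')$ in~$L_n$ and an index~$l$
    such that $\varphi'$ covers~$d_l$ and $g\,\ov{d_l}$ differs
    from~$m'$. It returns~$l$ if $\varphi'=\varphi$, and $i$ otherwise.
  \end{itemize}
  We show $R(n)\to^*\ov{f(x)}$ by downward induction on $n\le N$. For
  $n=N$ the promises are forced, so all tests succeed whatever $J$ does.
  The result is~$a_N$, which equals $f(x)$ by~(a).

  Let $n<N$, so that $R(n+1)\to^*\ov{f(x)}$. If $a_n=f(x)$ then
  $H(n,\varphi)\infred\ov{d_i}$ for each~$\varphi$. So all tests
  terminate, and either outcome gives~$f(x)$.

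  If $a_n\ne f(x)$, then by~(a) some promise in~$L_n$ fails at a name
  that it covers. Since $x\circ\delta$ is locally constant, it also fails
  at some~$d_l$ that it covers. Each call of~$g$ in the search
  terminates, so the search finds a pair $(\varphi',l)$, the same for
  all~$\varphi$. Every $H(n,\varphi)$ then reduces to a member of the
  dense sequence, and all tests terminate. The test for~$\varphi'$ fails,
  because $H(n,\varphi')\infred\ov{d_l}$. Hence $R(n)$ returns $R(n+1)$.
\end{proof}

\begin{defi}
  We define the relation $t\Vdash T$, read ``$t$ \emph{realizes}~$T$'',
  for $T\in\Cc_\tau$ by induction on the order of~$\tau$. A
  \emph{realizer} of a query is a sequence~$\ell$ obtained by replacing
  each move $a\in\Cc_\alpha$ in it by a term $u\Vdash a$, tagged
  with~$\alpha$. The term $t\cdot\ell$ and the answer to~$\ell$ are
  defined, when they exist, as in Definition~\ref{def_play}. We have
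  $t\Vdash T$ if, whenever $q$ is reached in~$T$ at a binder, every
  realizer of~$q$ is answered by~$T(q)$.
\end{defi}

We regard a realizer~$\ell$ as a term, namely a list of tagged moves with
the last move first. For each~$\tau$ there is a finite term~$\Os_\tau$
such that
\[
  \Os_\tau\,t\,\ell\to^*\ov{T(q)}
  \qquad\text{whenever $t\Vdash T$ and $\ell$ realizes $q\in\Qc_\tau$.}
\]
It goes through the moves in order, keeping track of the position. It
applies the current term at arrows and matches on it at binders. It
returns~$*$ if a move does not fit or the last position is an arrow, and
otherwise the last constructor found.

\begin{lem}\label{lem_decode}
  For each type~$\tau$ there is a finite term~$\Ds_\tau$ such that
  $\Ds_\tau\,\ov{p}\Vdash T$ whenever $p$ names $T\in\Cc_\tau$.
\end{lem}

\begin{proof}
  Induction on the order of~$\tau$. Let
  $Z=\Nbb\times\prod_\alpha\Qc_\alpha$, where $\alpha$ ranges over the
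  domain types of~$\tau$. By Theorem~\ref{thm_retract} we have
  $Z\lhd K_k$ for some~$k$. Through the retraction, the names of~$K_k$
  form a computably equivalent system of names for~$Z$, which we adopt.
  By Theorem~\ref{thm_density} it contains a computable dense sequence.
  The inductive hypothesis, applied to the domain types of the
  types~$\alpha$, gives a finite term~$\Ds_Z$ with the following
  property. If $r$ names $(i,(q_\alpha)_\alpha)$, then $\Ds_Z\,\ov{r}$
  reduces by~$\infred$ to a tuple of~$\ov{i}$ and realizers of
  the~$q_\alpha$.

  For $q\in\Qc_\tau$ define $\hat{q}\in\Nbb^Z$ as follows. The number
  $\hat{q}(i,(q_\alpha)_\alpha)$ codes whether $q$ has an $i$th move, the
  kind of this move, and the value $a(q_\alpha)$ if the move is
  $a\in\Cc_\alpha$. Names of~$q$ and of~$\hat{q}$ are computable from
  each other. So we may identify $\Qc_\tau$ with a subspace~$X$
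  of~$\Nbb^Z$, and trees with points of~$\Nbb^X$.

  From $\Ds_Z$ and the terms~$\Os_\alpha$ we build a finite term~$G$ such
  that $G\,\ell\,\ov{r}\to^*\ov{\hat{q}(\delta(r))}$ whenever $\ell$
  realizes~$q$. It decodes~$r$, looks up the $i$th move of~$\ell$, and
  calls~$\Os_\alpha$ on that move if its kind is~$\alpha$. Now
  Lemma~\ref{lem_seq}, with $g=G\,\ell$, gives a finite term~$V$ such
  that
  \[
    V\,\ov{p}\,\ell\to^*\ov{T(q)}
    \qquad\text{whenever $p$ names $T$ and $\ell$ realizes $q$.}
  \]

  Define finite terms~$B_\pi$ for the positions~$\pi$ of~$\tau$ by mutual
  recursion. We write $\ell{:}m$ for the list~$\ell$ extended by the
  move~$m$. For an arrow $\pi=\alpha\to\sigma$ let
  $B_\pi\,y\,\ell=\lambda x.B_\sigma\,y\,(\ell{:}x)$. For a binder~$\pi$,
  the term $B_\pi\,y\,\ell$ evaluates $V\,y\,\ell$. If the result is the
  constructor of the clause $c\,\sigma_1\ldots\sigma_n$, it returns
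  \[
    c\,\bigl(B_{\sigma_1}\,y\,(\ell{:}(c,1))\bigr)\ldots
    \bigl(B_{\sigma_n}\,y\,(\ell{:}(c,n))\bigr).
  \]
  Let $\Ds_\tau=\lambda y.B_\tau\,y\,\varepsilon$ and
  $t=\Ds_\tau\,\ov{p}$. Let $q$ be reached in~$T$ at~$\pi$, and let
  $\ell$ realize~$q$. By induction on the length of~$q$, using
  Lemma~\ref{lem_basic}(2), the term $t\cdot\ell$ exists,
  $t\cdot\ell\infred B_\pi\,\ov{p}\,\ell$, and $\ell$ is answered
  by~$T(q)$ if $\pi$ is a binder. Thus $t\Vdash T$.
\end{proof}

\begin{lem}\label{lem_realize}
  A term~$t$ is productive at~$\tau$ iff it realizes some
  $T\in\Cc_\tau$. This tree is unique, and a name of it is computable
  from~$t$. Two productive terms realize the same tree iff they are
  related by~$\approx$.
\end{lem}

\begin{proof}
  Induction on the order of~$\tau$. By Lemma~\ref{lem_decode} every query
  has a realizer, so a term realizes at most one tree. Let $t\Vdash T$.
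  By the inductive hypothesis, the finite plays of~$t$ are exactly the
  realizers of the queries reached in~$T$, and each infinite play follows
  a branch of~$T$. So $t$ is productive by Lemma~\ref{lem_plays}. This
  description of the plays also gives the claim about~$\approx$, once we
  know that each productive term realizes a tree.

  First note that meets preserve realizers. Let $u,u'\Vdash a$, where
  $a\in\Cc_\alpha$. If $\ell$ realizes a query reached in~$a$ at~$\pi$,
  then $(u\sqcap_\alpha u')\cdot\ell$ reduces by head steps to
  $(u\cdot\ell)\sqcap_\pi(u'\cdot\ell)$. This follows by induction
  on~$\ell$, because $u$ and~$u'$ give the same answers. Hence
  $u\sqcap_\alpha u'\Vdash a$.

  Now let $t$ be productive. We define~$T$ from the root downwards, in
  such a way that all realizers of reached queries are plays of~$t$.
  Suppose $q$ is reached at a binder. Its realizers are answered, by
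  Lemma~\ref{lem_plays}. We show that any two of them, $\ell_1$
  and~$\ell_2$, have the same answer, and we let $T(q)$ be this answer.

  Form~$\ell$ by taking the meets of corresponding arguments of~$\ell_1$
  and~$\ell_2$. Then $\ell$ realizes~$q$ too. There is a formal term~$w$
  with
  \[
    \ex(w)=t\cdot\ell,\qquad \pr_1(w)=t\cdot\ell_1,\qquad
    \pr_2(w)=t\cdot\ell_2.
  \]
  We obtain it by following~$q$, starting from~$t$. At an argument we
  apply the current formal term to the formal meet of the two arguments.
  At a selector we use Lemma~\ref{lem_meet}. Since $\ell$ is answered,
  one more use of Lemma~\ref{lem_meet} shows that $\ell_1$ and~$\ell_2$
  have the same answer as~$\ell$.

  To compute $T(q)$ from~$t$ and a name of~$q$, form a realizer of~$q$
  with the terms~$\Ds_\alpha$ and perform head evaluation along it. The
  result is~$*$ if a move does not fit or the last position is an arrow.
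  So $T$ is continuous, with a name computable from~$t$. Each branch
  of~$T$ is realized by an infinite play, so $T$ is good by
  Lemma~\ref{lem_plays}. By construction $t\Vdash T$.
\end{proof}

\begin{thm}[Definability Theorem]\label{thm_def}
  Let $\alpha,\beta$ be types and $F:P_\alpha\to P_\beta$. The following
  are equivalent.
  \begin{enumerate}
  \item There is a term $f\in\val{\alpha\to\beta}$ with
    $f\,t\approx F(t)$ for all $t\in P_\alpha$.
  \item $F$ preserves~$\approx$, and there is a continuous map
    $F':P_\alpha\to P_\beta$ with $F'(t)\approx F(t)$ for all
    $t\in P_\alpha$.
  \end{enumerate}
  Moreover, $f$ can be chosen finite iff $F'$ can be chosen computable.
\end{thm}

\begin{proof}
  Assume~(1). The map $t\mapsto f\,t$ is continuous, and it is computable
  if $f$ is finite. By Lemma~\ref{lem_realize}, $f$ realizes a tree~$T$.
  If $t\approx t'$ then they realize the same $a\in\Cc_\alpha$. So $f\,t$
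  and $f\,t'$ both realize $q\mapsto T(aq)$, and $f\,t\approx f\,t'$.

  Assume~(2). By Lemmas~\ref{lem_decode} and~\ref{lem_realize}, $F$
  induces a map $\Phi:\Cc_\alpha\to\Cc_\beta$. Given a name~$p$ of~$a$,
  we compute a name of~$\Phi(a)$ from the term
  $F'(\Ds_\alpha\,\ov{p})$. So $\Phi$ is continuous, and it is computable
  if $F'$ is. By Lemma~\ref{lem_exp} it corresponds to a point
  of~$\Cc_{\alpha\to\beta}$. Let $r$ name this point, and put
  $f=\Ds_{\alpha\to\beta}\,\ov{r}$. Then $t\Vdash a$ implies
  $f\,t\Vdash\Phi(a)$. Hence $f\in\val{\alpha\to\beta}$ and
  $f\,t\approx F(t)$.

  If $\Phi$ is computable, choose $r$ computable and replace~$\ov{r}$ by
  a finite term $h\infred\ov{r}$. The resulting finite term reduces
  to~$f$, so it realizes the same tree by Lemma~\ref{lem_basic}(2).
\end{proof}

\begin{cor}
  Let $\tau$ be a type of order~$n$.
  \begin{enumerate}
  \item Realization is a bijection from $P_\tau/{\approx}$
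    onto~$\Cc_\tau$. The finite terms realize exactly the computable
    points. At finite types, $\Cc_\tau$ is the space of Kleene--Kreisel
    functionals.
  \item If $t,t'\in P_\tau$ and $t\not\approx t'$, then some finite term
    in $\val{\tau\to\Nat}$ takes them to different numerals.
  \item Let $P_\tau\ne\emptyset$, and let $\kappa$ be the pure finite
    type of level $n+2$. There are finite terms
    $e\in\val{\tau\to\kappa}$ and $r\in\val{\kappa\to\tau}$ with
    $r\,(e\,t)\approx t$ for all $t\in P_\tau$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Part~(1) follows from Lemmas~\ref{lem_exp}, \ref{lem_decode}
  and~\ref{lem_realize} and the last step of the preceding proof. In~(2),
  the two trees differ on a nonempty open set of names of queries. By
  Theorems~\ref{thm_density} and~\ref{thm_retract} they differ at a
  computable query. Evaluation at this query is a computable point
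  of~$\Cc_{\tau\to\Nat}$. Part~(3) follows from~(1) and
  Theorem~\ref{thm_retract}.
\end{proof}

\section{Infinitary strong normalization}

In this section we consider the system~$\lambda^\Diamond$
of~\cite[Section~6]{Czajka}, which we recall as a system for erased
terms. Sizes are built from $0$, $\infty$ and variables by successor,
$\min$ and $\max$. They denote ordinals up to a large ordinal~$\infty$,
which we take to be a limit, and $\infty+1$ is read as~$\infty$. Types
are built by arrows and quantifiers~$\forall i$ from sized (co)inductive
types~$\rho^s$. Under a valuation~$v$ of the size variables,
$\val{\rho^s}_v$ is stage~$v(s)$ of the fixpoint iteration. A term is in
$\val{\forall i.\tau}_v$ if, for each value of~$i$, it reduces to an
element of the interpretation of~$\tau$. Subtyping is structural. It is
covariant in parameters and inductive sizes, and contravariant in
coinductive sizes.

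There are the usual rules for variables, abstraction, application,
subsumption, generalization and instantiation. The last three leave the
erased term unchanged. Write $\vec{\sigma}_c[\rho^s]$ for the argument
types of~$c$ with~$\rho^s$ at the recursive occurrences. The other rules
are as follows, where a case lists all constructors of~$\rho$.
\[
  \frac{\Gamma\vdash\vec{u}:\vec{\sigma}_c[\rho^s]}
       {\Gamma\vdash c\vec{u}:\rho^{s+1}}
  \qquad
  \frac{\Gamma\vdash t:\rho^{s+1}\quad
        \Gamma,\vec{y}:\vec{\sigma}_c[\rho^s]\vdash t_c:\tau}
       {\Gamma\vdash\case(t;\{c\vec{y}\To t_c\}):\tau}
  \qquad
  \frac{\Gamma,f:\tau(i)\vdash t:\tau(i+1)}
       {\Gamma\vdash\Ys(\lambda f.t):\tau}
\]
In the recursion rule $i$ is new. Either
$\tau=\forall\vec{j}.\mu^\infty\to\tau'$ and $\tau(i)$ has~$\mu^i$ in
place of this~$\mu^\infty$, or $\tau$ ends in a coinductive type~$\nu^s$
and $\tau(i)$ ends in $\nu^{\min(s,i)}$. In both cases $\tau(\infty)$,
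$\tau(\infty+1)$ and~$\tau$ are subtypes of one another.

A \emph{reduction} may now have any ordinal length, and its proper
initial segments must be strongly convergent. A term is
\emph{infinitarily strongly normalizing} if all its reductions are
strongly convergent. A term is \emph{perpetual} if it has a reduction
with infinitely many root steps. We use three published results.
\begin{enumerate}
\item[(S)] If $\Gamma\vdash t:\tau$ and the substitution~$\theta$ takes
  each variable into the interpretation of its type under~$v$, then
  $t\theta\in\val{\tau}_v^\downarrow$~\cite[Section~7]{Czajka}.
\item[(C)] The relation~$\infred$ is confluent up to identification of
  root-active subterms, and $\val{\tau}_v$ is closed under~$\infred$ and
  under this identification~\cite[Sections~2 and~4]{Czajka}. So a term in
  $\val{\tau}_v^\downarrow$ has at most one normal form, which lies
  in~$\val{\tau}_v$.
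\item[(K)] In a fully-extended orthogonal system, such as ours, a
  perpetual term has no root-stable reduct~\cite{Ketema}. Here a term is
  root-stable if it does not reduce to a redex.
\end{enumerate}
A finite term with no head step is root-stable. So by~(K), a finite term
whose head evaluation terminates is not perpetual.

\begin{exa}\label{ex_counter}
  The term $\Ys(\lambda f.f)$ is perpetual, and it has type~$\Strm^0$, as
  noted in~\cite{Czajka}. Therefore
  \[
    \lambda x.\,\case(x;\{0\To\lambda s.x,\ S\,y\To\lambda s.x\})\,
    (\Ys(\lambda f.f))
  \]
  has type $\Nat\to\Nat$. Each of its reducts contains a reduct of
  $\Ys(\lambda f.f)$, so by~(K) it has no normal form. All types in the
  derivation are nonempty.

  Next let $\rho$ be the empty inductive type with a single constructor
  $c:\rho\to\rho$. If $x:\rho^{i+1}$ then
  $\case(x;\{c\,y\To y\}):\rho^i$. So
  \[
    r=\Ys\bigl(\lambda f.\lambda x.f\,(\case(x;\{c\,y\To y\}))\bigr)
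  \]
  has type $\rho\to\Nat$, by a derivation without the size~$0$. Every
  term $r\,u$ reduces, with a root step, to another term of that form. As
  $r$ reduces to a term $\lambda x.r\,u$, it is not infinitarily strongly
  normalizing.
\end{exa}

\begin{defi}
  Let $v_\infty$ give all size variables the value~$\infty$. A derivation
  is \emph{proper} if the size~$0$ does not occur in it, and
  $\val{\sigma}_{v_\infty}\ne\emptyset$ for every subexpression~$\sigma$
  of a type occurring in it, contexts included.
\end{defi}

The finite reducts of~$\Ys$ are generated by
$\Ys'::=\Ys\mid\lambda f.f^n(\Ys'f)$ with $n\ge1$. We allow any of them
in place of~$\Ys$ in the recursion rule. Let $\Kc$ be the set of terms
that then have a proper derivation, in any context.

\begin{lem}\label{lem_sr}
  The set~$\Kc$ is closed under reduction steps.
\end{lem}

\begin{proof}
  We show that the reduct has a proper derivation of the same judgement.
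  A size without~$0$ has value~$\infty$ under~$v_\infty$. Substituting it
  for a size variable therefore leaves interpretations under~$v_\infty$
  unchanged, and preserves proper derivations. So does substituting a
  properly typed term for a variable.

  Consider a run of subsumptions, generalizations and instantiations that
  leads from the rule for an abstraction or a constructor to a type not
  beginning with~$\forall$. Subtyping preserves the outermost type
  former. So the first instantiation in the run follows a generalization,
  with only subsumptions between them. We remove the pair by substituting
  the size into the derivation above it and into these subsumptions.
  Repeating this, we reduce the run to one subsumption.

  A $\beta$-step at the application rule is now handled by substitution.
  At a redex of the form $\case(c\vec{u};\ldots)$, the
  type~$\rho^{s+1}$ of~$c\vec{u}$ is a subtype of the type
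  $\rho'^{\,s'+1}$ used by the case rule. Since $\infty$ is a limit,
  $\rho^s$ is a subtype of~$\rho'^{\,s'}$. By positivity, the types
  $\vec{\sigma}_c[\rho^s]$ are subtypes of the types
  $\vec{\sigma}_c[\rho'^{\,s'}]$, and we may substitute again.

  It remains to consider a term $\Ys'F$ typed by the recursion rule, with
  $F=\lambda f.t$. A step inside~$\Ys'$ gives another instance of the
  rule. A step at the root gives $F^n(\Ys''F)$. Substituting~$\infty$
  for~$i$ in the premise and using subsumption, we obtain
  $F:\tau\to\tau$, and hence $F^n(\Ys''F):\tau$. The new arrow types
  contain the identity, so the derivation is proper.
\end{proof}

\begin{lem}\label{lem_perp}
  No subterm of a term in~$\Kc$ is perpetual.
\end{lem}

\begin{proof}
  Such a subterm belongs to~$\Kc$, or is an abstraction, a constructor
  with some arguments, or a subterm of a reduct of~$\Ys$. In the last
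  three cases its head evaluation terminates.

  So let $\Gamma\vdash t:\tau$ have a proper derivation. A term with a
  perpetual reduct is perpetual, so we may assume that each recursion
  uses~$\Ys$ itself. By properness there is a substitution~$\theta$ as
  in~(S) for~$v_\infty$. Instantiate the successive quantifiers of~$\tau$
  with~$\infty$, and choose elements~$\vec{u}$ of the interpretations of
  its successive argument types. Then $t\theta\,\vec{u}$ reduces to an
  element of $\val{\rho^s}_{v_\infty}$, where $\rho^s$ is the type in
  which $\tau$ ends. As $v_\infty(s)=\infty$, this element has a
  constructor at its head. By Lemma~\ref{lem_basic}(2), the head
  evaluation of $t\theta\,\vec{u}$ terminates. Head steps are preserved
  by substitution and application, so that of~$t$ terminates as well.
\end{proof}

\begin{thm}[Normalization]\label{thm_sn}
  If $\vdash t:\tau$ has a proper derivation, then $t$ is infinitarily
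  strongly normalizing. It has a unique normal form, every maximal
  reduction ends in it, and it belongs to $\val{\tau}_v$ for every~$v$.
\end{thm}

\begin{proof}
  Suppose that a reduction from~$t$ is not strongly convergent. Then its
  length is a limit ordinal, and there is a least depth at which steps
  occur cofinally. From some term~$t'$ onwards there are no steps at
  smaller depths. There are finitely many nodes of~$t'$ at that depth, so
  infinitely many steps occur at one of them. The subterm~$s'$ of~$t'$ at
  this node is perpetual.

  We have $t\infred t'$. Unfolding the coinductive description
  of~$\infred$ along the path to~$s'$, we find a finite reduct of~$t$
  with a subterm~$s$ such that $s\infred s'$. Then $s$ is perpetual,
  contrary to Lemmas~\ref{lem_sr} and~\ref{lem_perp}.

  A strongly convergent reduction has finitely many steps at each depth,
  so its length is countable. Hence every reduction from~$t$ extends to a
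  maximal one, and this ends in a normal form. The remaining claims
  follow from~(S) and~(C).
\end{proof}

By Example~\ref{ex_counter}, the theorem fails if either condition in the
definition of a proper derivation is omitted.

\section{Conclusions}

We identified the rewriting semantics of nested higher-order
(co)inductive types, modulo extensional equality, with a model of
continuous trees in which every continuous map is present. Finite terms
define exactly the computable elements. Access to the text of productive
arguments, and hence parallel evaluation of them, therefore yields no
further extensional functions. Up to definable retracts, all inhabited
nested types are already present among the finite types. We also showed
that the terms of~$\lambda^\Diamond$ need not be infinitarily strongly
normalizing, and that those with proper derivations are.

The definability theorem does not cover size annotations, or types that
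are positive without being strictly positive. In the latter case a type
may occur among its own test objects, and our induction on the order no
longer applies. The defining terms use general recursion, and we do not
claim that they are typable in~$\lambda^\Diamond$. All our arguments are
classical.

\end{document}
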